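# Ring-Corrected Small-Coupling method: Bayesian epidemic inference beyond Belief Propagation on loopy contact networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Small-Coupling Dynamic Cavity (SCDC) method approximates the posterior of a partially observed epidemic to first order in the infection probabilities, with no guarantee of accuracy or convergence. Here the expansion is carried to second order, including the contribution of loops of every length, and is turned into an algorithm with both guarantees. Let $\lambda$ be the largest coupling, let the time horizon be fixed, and let the tests be generated by the model. The algorithm returns the posterior marginals with root-mean-square error $O(\lambda^{3/2})$. The bound is uniform in the size and topology of the network, holds at any fixed reproduction number, and covers recurrent and non-Markovian epidemics. On an explicit family of networks, every fixed point of SCDC and of Belief Propagation has error at least of order $\lambda$. For Markovian models with a bounded number of tests per individual and mean degree of order $1/\lambda$, the total cost is that of $O(\log(1/\lambda))$ SCDC iterations. All results are analytical.

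## I. Introduction

Epidemic risk assessment asks for the probability that each individual is infected, given a contact network and a set of test results. Belief Propagation (BP) on epidemic trajectories [1,2] solves this problem exactly on trees. For recurrent diseases its messages have exponential size, and Matrix Product Belief Propagation (MPBP) [3] compresses them. The SCDC method of Braunstein, Catania, Dall'Asta, Mariani, Mazza and Tarabolo [4] instead expands the messages to first order in the couplings, so that an iteration costs $O(|E|T)$ for $|E|$ contacts and $T$ time steps. Its authors report frequent failures of convergence, and they leave open the second-order terms and the non-Markovian recurrent case. Both MPBP and SCDC approximate BP, so neither corrects the error that BP makes on loops.

Second-order expansions have been derived formally for kinetic Ising and Langevin systems [5–7]. For forward epidemic dynamics, there are recent improvements of message passing [8,9], rigorous mean-field error bounds [10] and refined mean-field corrections [11]. Less is known once observations are present. The categorical approximation of Ref. [12] gives consistent parameter estimates in large populations, and local filters have dimension-free error bounds under a strong mixing condition [13]. The obstacle is that tests send information backward in time, so errors cannot be bounded by induction on time.

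This paper introduces the Ring-Corrected Small-Coupling (RCSC) method. We prove that its error with respect to the exact posterior is $O(\lambda^{3/2})$, and that neither SCDC nor BP achieves $o(\lambda)$. The main step is to show that the averaged, linearized forward–backward equations are always well conditioned. The correction has the form of the ring diagrams of the high-density expansion [14] and of adaptive TAP theory [15]. We also use the known ideas of deriving mean-field equations from single-site resampling [16] and of probing a matrix diagonal with random vectors [17]. To our knowledge, the resulting epidemic equations, their stability, the error bound and the nearly linear algorithm are new.

Section II derives the equations and Section III gives the algorithm. Section IV treats non-Markovian models. Section V contains the two main theorems, and Section VI discusses their scope. The supporting proofs are in the Appendices.

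## II. Methodology

### A. Definition of the epidemic model and observations

At times $t=0,\dots,T$, individual $i\in\{1,\dots,N\}$ has a state $x_i^t$ and a possibly empty test result $O_i^t$. The pair $w_i^t=(x_i^t,O_i^t)$ takes at most $n_0$ values. The infectivity $\varphi_i^t\in[0,1]$ is a function of $x_i^0,\dots,x_i^t$, usually the indicator of $x_i^t=I$. If $\lambda_{ji}^t$ is the probability of transmission from $j$ to $i$, the force of infection at time $t<T$ is

$$h_i^t=\sum_j A_{ij}^t\varphi_j^t,\qquad A_{ij}^t=-\log(1-\lambda_{ji}^t),\qquad A^t_{ii}=0. \tag{1}$$

Omitting the time index denotes a whole trajectory. States and tests have the joint law $\prod_iP_i(w_i|h_i)$, where

$$P_i(w|h)=P_i^0(w^0)\prod_{t=0}^{T-1}W_i^t(w^{t+1}\,|\,w^0,\dots,w^t,h^t) \tag{2}$$

and the $W_i^t$ are transition probabilities. We make two assumptions.

**(A1)** $A_{ij}^t\le\lambda\le1/2$, and all row and column sums of $A^t$ are at most $\beta$.

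**(A2)** As a function of $h^t\in[0,\beta]$, each transition probability is either identically zero, or positive with the first four derivatives of its logarithm bounded by $L$.

The constant $\beta$ need not be small, so the epidemic may be far above threshold. In the SI, SIS, SIR and SIRS models of Ref. [4], the field enters only through $(1-\varepsilon)e^{-h}$ and its complement. Thus (A2) holds for any fixed self-infection probability $\varepsilon>0$, with noisy or exact tests.

Write $\mathbb E$ for the average over the epidemic, the tests and the randomness of the algorithm, and $\langle\cdot\rangle$ for the posterior average given all tests. Let $p_i^t(x)$ be the posterior probability that $x_i^t=x$. The error of an estimate $\hat p$ is

$$\mathcal E(\hat p)=\Big(\frac1N\sum_i\mathbb E\max_{t,x}|\hat p_i^t(x)-p_i^t(x)|^2\Big)^{1/2}. \tag{3}$$

Constants $C$ and $O(\cdot)$ depend only on $T,\beta,L,n_0$. Single bars denote Euclidean and operator norms. For a random family $v=(v_i)$, set $\|v\|_r=(N^{-1}\sum_i\mathbb E|v_i|^r)^{1/r}$ and $\|v\|=\|v\|_2$. We write $v\simeq v'$ when $\|v-v'\|\le C\lambda^{3/2}$.

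### B. The single-site problem

For $z=(u,h)\in\mathbb R^T\times[0,\beta]^T$, define a law on the trajectories of $i$ by

$$q_i(x|z)=P_i(x,O_i|h)\,e^{u\cdot\varphi_i(x)-F_i(z)}, \tag{4}$$

where $F_i$ normalizes it. Let $q_i^t(\cdot|z)$ be its marginal at time $t$, and let $[f]_i(z)$ be the average of $f(x,h)$ under it. With the score $s_i=\nabla_h\log P_i$, set

$$Y_i=(\varphi_i,s_i),\qquad \Phi_i=\nabla F_i=[Y_i]_i=(m_i,\mu_i).$$

By (A2), the derivatives of $F_i$ of orders one to four are bounded by $C$.

The network enters through the symmetric matrix $K$ with $2T\times 2T$ blocks

$$K_{ij}=\begin{pmatrix}0&A_{ji}\\A_{ij}&0\end{pmatrix},\qquad A_{ij}=\operatorname{diag}_t(A_{ij}^t). \tag{5}$$

By (A1), $K$ is bounded on every $\ell^r$. Up to the sign convention for $\mu$, the SCDC equations are $y_{i\setminus j}=\Phi_i(\sum_{k\ne j}K_{ik}y_{k\setminus i})$.

The true fields are $\zeta=KY$, whose second component is Eq. (1). The relevant posterior means are $y^*=\langle Y\rangle$ and $z^*=\langle\zeta\rangle=Ky^*$.

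### C. Second-order small-coupling expansion

We expand around the mean-field dynamics without observations. Let $\bar z_i=(0,\bar h_i)$, and define the reference average of a function $g_i(w,z)$ by

$$\bar g_i=\sum_wP_i(w|\bar h_i)\,g_i(w,\bar z_i),\qquad \bar h_i^t=\sum_jA_{ij}^t\bar\varphi_j^t. \tag{6}$$

This determines $\bar h$ by a forward recursion. The bar averages over test results as well as states.

Define block-diagonal matrices by $H_i=\nabla^2F_i(\bar z_i)$ and $\Delta_i=H_i-\bar H_i$, and put

$$M=1-\bar HK,\qquad G=KM^{-1}=M^{-\top}K=K+G\bar HK. \tag{7}$$

The matrices $M$ and $G$ depend on the testing schedule but not on the outcomes.

**Proposition 1 (stability).** *The matrix $M$ is invertible, with $|M^{-1}|\le\kappa$ for a constant $\kappa$. For some constant $r>2$, the $\ell^r$ operator norm of $M^{-\top}$ is at most $C$. Moreover, $\sum_j|G_{kj}|^2\le C\lambda$ and $|G_{kj}|\le C\lambda$.*

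The proof is in Appendix A. Formally, $G_{ii}=(K\bar HK+K\bar HK\bar HK+\cdots)_{ii}$ is a sum over all closed walks through $i$. Loops of any length can contribute to it at order $\lambda$.

**Proposition 2 (second-order expansion).** *Let $f_i(x,h)$, which may depend on $O_i$, be bounded by $C$ together with its first three derivatives in $h$. Then*

$$\langle f_i(x_i,h_i)\rangle\simeq[f_i]_i(z_i^*)+\tfrac12\,G_{ii}:\nabla^2[f_i]_i(\bar z_i), \tag{8}$$

*where the colon contracts both indices. The posterior covariance of $h_i$ equals the $hh$ block of $G_{ii}$ to the same accuracy.*

The proof is in Appendices B and C.

### D. Ring-Corrected Small-Coupling (RCSC) approximation

Take $f_i=Y_i$ in Eq. (8), and then take $f_i$ to be the indicator of $x_i^t=x$. With $\Sigma_i$ equal to $G_{ii}$ or an estimate of it, this gives the RCSC equations

$$z=K[\Phi(z)+c],\qquad c_i=\tfrac12\,\Sigma_i:\nabla^2\Phi_i(\bar z_i), \tag{9}$$

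$$\hat p_i^t(x)=q_i^t(x|z_i)+\tfrac12\,\Sigma_i:\nabla^2q_i^t(x|\bar z_i). \tag{10}$$

## III. Efficient formulation of the RCSC equations

Direct iteration of Eq. (9) need not converge, so we precondition it with $G$. For a small constant $\tau$, the recursion

$$a\leftarrow a-\tau M(M^\top a-f), \tag{11}$$

started at $a=0$, converges to $M^{-\top}f$. By Proposition 1, each step reduces the error by a factor at most $1-\tau/\kappa^2$, on every admissible network. Hence $O(\log(1/\lambda))$ steps apply $G=M^{-\top}K$ with operator error $O(\lambda^2)$.

The blocks $G_{ii}$ are estimated by sampling. Draw independent vectors $\eta_j\in\mathbb R^{2T}$, each equal to $\lambda^{-1/2}$ times a uniform sign vector with probability $\lambda$, and zero otherwise. Run Eq. (11) for the same number of steps with $f=K\bar H\eta$. In every occurrence of $M$ or $M^\top$, replace $K$ by a fresh *diluted* copy, which keeps each entry independently with probability $\lambda$ and divides it by $\lambda$. With $a$ the output, let $\Sigma_i$ be the mean of $a_i(K\eta)_i^\top$ over $\lceil1/\lambda\rceil$ independent runs.

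**Proposition 3.** *For a sufficiently small constant $\tau$, $\Sigma_i\simeq G_{ii}$.*

The proof is in Appendix E.

Set $\theta=\lambda^{1/5}$ and $\Psi_i(z)=\Phi_i(z)-H_iz$. Let $\Pi$ clip each coordinate of $z$ to within $\theta$ of $\bar z$, keeping $h$ in $[0,\beta]$. The **RCSC algorithm** has three steps.

1. Compute $\bar z$, the samples defining $\Sigma$, and $c$.
2. Starting from $z=\bar z$, repeat five times
$$z'=K[\Phi(\Pi z)+c],\qquad z\leftarrow G[\Psi(\Pi z')+\Delta z'+c]. \tag{12}$$
3. Evaluate Eq. (10) at $\Pi z$ and clip the result to $[0,1]$.

To count operations, let $\mathcal T$ be the cost of one forward–backward transfer-matrix pass [4] for Eq. (4), times the number of possible test records of one individual. The second factor pays for the average in $\bar H_i$. For Markovian models with a bounded number of tests per individual, $\mathcal T=O(T)$.

The matrices $H_i$, $\bar H_i$ and $\Sigma_i$ are never formed. Only first and second directional derivatives of $\Phi_i$ and $q_i^t$ are needed, and differentiating the pass gives these in $O(\mathcal T)$ operations.

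A full step of Eq. (11) therefore costs $O(|E|T+N\mathcal T)$. A diluted step costs $O(\lambda|E|T+N\mathcal T)$ on average, if the retained entries are drawn by geometric skips. The sparse products with $\eta$ have the same cost as a diluted step. The expected total is

$$O\big((|E|T+N\mathcal T/\lambda)\log(1/\lambda)\big). \tag{13}$$

If the mean total coupling $N^{-1}\sum_{ij}A_{ij}^t$ is bounded below at some time, as it is when contagion matters, then $N/\lambda=O(|E|)$. For $\mathcal T=O(T)$, Eq. (13) is then the cost of $O(\log(1/\lambda))$ SCDC iterations.

## IV. Generalization to non-Markovian epidemic models

Equation (2) allows arbitrary dependence on an individual's own history, so memory affects only the cost $\mathcal T$. Consider a recurrent model in which infectivity, susceptibility, recovery and waning depend on the time spent in the current compartment.

We apply the usual device of adding this age to the state, inside the single-site pass only. There are $O(T)$ augmented states. Each has $O(1)$ successors, because the age either increases by one or is reset. With a bounded number of tests per individual, this gives $\mathcal T=O(T^2)$. The fields exchanged between individuals still have $2T$ components.

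## V. Results

### A. Accuracy with respect to the exact posterior

**Theorem 1.** *Under (A1) and (A2), for every $N$ and every contact network, the RCSC algorithm has expected cost (13) and error*

$$\mathcal E(\hat p)\le C\lambda^{3/2}. \tag{14}$$

*Proof.* We may assume that $\lambda$ is below a small constant, since $\mathcal E\le1$. By Lemma 1(a) of Appendix B and Jensen's inequality, every moment of $(z_i^*-\bar z_i)/\sqrt\lambda$ is bounded. Hence $\|z^*-\bar z\|\le C\sqrt\lambda$ and $\Pi z^*\simeq z^*$.

Propositions 2 and 3 give $y^*\simeq\Phi(\Pi z^*)+c$. Since $z^*=Ky^*=G(y^*-\bar Hz^*)$, the exact fields satisfy

$$z^*\simeq K[\Phi(\Pi z^*)+c],\qquad z^*\simeq G[\Psi(\Pi z^*)+\Delta z^*+c]. \tag{15}$$

Let $v=\Phi(\Pi z)-\Phi(\Pi z^*)$, so that $|v_i|\le C\min(1,|z_i-z_i^*|)$. Subtracting Eq. (15) from Eq. (12) gives $z'-z^*\simeq Kv$ and

$$z^{\rm new}-z^*\simeq G[\Psi(\Pi z')-\Psi(\Pi z^*)]+M^{-\top}K\Delta Kv.$$

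The map $\Psi_i\circ\Pi$ is $C\theta$-Lipschitz, because $\nabla\Psi_i(\bar z_i)=0$. Lemma 2 of Appendix D gives $\|K\Delta Kv\|\le C\theta\|v\|+C\lambda^2$. Truncating Eq. (11) adds $O(\lambda^2)$. Therefore

$$\|z^{\rm new}-z^*\|\le C\theta\|z-z^*\|+C\lambda^{3/2}.$$

The initial error is $O(\sqrt\lambda)$ and $\theta^5=\lambda$, so five steps give $z\simeq z^*$. Proposition 2 for the indicators of $x_i^t=x$, together with Proposition 3, yields Eq. (14). ∎

Self-infection can be dropped from the models of Ref. [4] if $\bar h_i^t\ge h_0>0$ for all $i,t$ and $N\le\lambda^{-k}$ for a fixed $k$. To see this, modify the rates smoothly on $h<h_0/2$ so that (A2) holds. By Lemma 1(a) and a union bound, the joint law changes by $O(\lambda^3)$ in total variation. The expected total variation between the two posteriors is at most twice that. Thus Eq. (14) persists, with $C$ depending on $h_0$ and $k$.

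### B. Comparison with SCDC and Belief Propagation

Consider the SI model with $T=1$ and a fixed $\alpha=1-\varepsilon\in(0,1)$. There are $n$ untested *sources*, initially infected independently with probability $1/2$, and $2n$ initially susceptible *targets*. Each source acts on each target with coupling $\lambda=1/n$, and there are no other couplings. Half of the targets are tested exactly at time 1. Assumptions (A1) and (A2) hold with $\beta=2$.

**Theorem 2.** *There is $c_0>0$ such that, on these networks and for all large $n$, any choice of fixed point of SCDC or of BP has $\mathcal E\ge c_0\lambda$.*

*Proof.* All targets feel the same field $h$, the fraction of infected sources. We first compute its posterior variance.

A source has $\bar H=\operatorname{diag}(1/4,0)$ and an untested target has $\bar H=0$. A tested target has $\bar H=\operatorname{diag}(0,-J)$, with $J=\alpha e^{-1/2}/(1-\alpha e^{-1/2})$. For a target $k$, let $g$ be the $hh$ entry of $G_{kk}$. The equation $G=K+K\bar HG$ reduces to $4g=1/n-Jg$. By Proposition 2,

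$$\langle h^2\rangle-\langle h\rangle^2=\frac1{n(4+J)}+O(n^{-3/2}).$$

All remainders in this proof are in $L^2$.

For a set of marginals, let $b_j$ be the probability that source $j$ is initially infected. Let $\sigma_k$ be the probability that the untested target $k$ is susceptible at time 1. Define

$$\mathcal D=\frac1n\sum_k\log(\sigma_k/\alpha)+\frac1n\sum_jb_j.$$

In the exact posterior, $b_j=\langle h\rangle=1/2+O(n^{-1/2})$ by symmetry, and $\sigma_k=\alpha\langle e^{-h}\rangle$. Taylor expansion gives

$$\mathcal D_{\rm exact}=\frac1{2n(4+J)}+O(n^{-3/2}).$$

At a fixed point of either method, an untested target sends a trivial message. In SCDC its cavity field $\mu$ is zero, and in BP its transition probabilities sum to one. The message that it receives from source $j$ is therefore the full marginal $b_j$ of that method.

For SCDC this gives $\sigma_k=\alpha\exp(-\sum_jb_j/n)$, so $\mathcal D_{\rm SCDC}=0$. For BP it gives $\sigma_k=\alpha\prod_j[1-(1-e^{-1/n})b_j]$, so

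$$\mathcal D_{\rm BP}=\frac1{2n^2}\sum_jb_j(1-b_j)+O(n^{-2})=\frac1{8n}+O(\mathcal E/n+n^{-3/2}).$$

In all three cases $\sigma_k\ge\alpha/e$. Hence each method's value of $\mathcal D$ is within $C\mathcal E$ of $\mathcal D_{\rm exact}$ in $L^2$. Since $0<1/[2(4+J)]<1/8$, both methods have $\mathcal E\ge c_0/n$. ∎

Recovery and waning play no role in this calculation, so it also applies to SIS, SIR and SIRS. It covers MPBP without truncation, which coincides with BP.

## VI. Discussion

Including the ring term reduces the worst-case mean-square error from at least order $\lambda^2$, for SCDC and BP, to $O(\lambda^3)$. The second-order equations can be solved to this accuracy by a fixed number of well-conditioned linear problems, and they apply to non-Markovian recurrent models. In the small-coupling regime, this answers the two methodological questions left open in Ref. [4] and avoids the convergence problem reported there.

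The guarantees have limits. They are asymptotic in $\lambda$. The constants, including the number of steps of Eq. (11), may grow exponentially with $T$ and deteriorate as $L$ grows. The error is averaged over individuals and over data drawn from the model. Tests scheduled in response to other people's results are not covered by Eq. (2). BP remains exact on trees, and no advantage is claimed on sparse networks with strong couplings. No numerical experiments were performed.

Bounds that are uniform in $T$ near a stable endemic state, and higher orders of the expansion, remain open.

## Appendix A: Stability of the linearized equations

Let $\bar{\mathbb E}$ denote the reference average (6). Differentiating Eq. (4) at $\bar z_i$ gives

$$\bar H_i=\begin{pmatrix}V_i&\Gamma_i\\ \Gamma_i^\top&-J_i\end{pmatrix},$$

where $V_i=\bar{\mathbb E}\operatorname{Cov}_{q_i}(\varphi,\varphi)$, $\Gamma_i=\bar{\mathbb E}\operatorname{Cov}_{q_i}(\varphi,s)$ and $J_i=\bar{\mathbb E}[\mu_i\mu_i^\top]$. The last block is the Fisher identity for the law of $O_i$.

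Set $D_i=\bar{\mathbb E}[\varphi s^\top]=\Gamma_i+\bar{\mathbb E}[m_i\mu_i^\top]$. The score $s^{t'}$ has zero mean given the history up to time $t'$, so $D_i^{tt'}=0$ for $t'\ge t$. Thus the $T$-th power of $DA$ vanishes, and $|(1-DA)^{-1}|\le C$.

Suppose that $My=(a,b)$ with $y=(v,v')$. With $u=A^\top v'$ and $h=Av$, this reads

$$v=a+Vu+\Gamma h,\qquad v'=b+\Gamma^\top u-Jh.$$

Substitute these into the identity $u\cdot v=v'\cdot h$. The terms in $\Gamma$ cancel, leaving

$$e:=u^\top Vu+h^\top Jh=b\cdot h-a\cdot u\le C|My||y|.$$

Both terms of $e$ are nonnegative. By the Cauchy–Schwarz inequality, the four vectors $Vu$, $\Gamma^\top u$, $Jh$ and $(D-\Gamma)h$ have norm at most $C\sqrt e$. The equation for $v'$ gives $|v'|\le|b|+C\sqrt e$. The equation for $v$ can be written as

$$(1-DA)v=a+Vu-(D-\Gamma)h,$$

so $|v|\le C(|a|+\sqrt e)$. Hence $|y|\le C|My|+C\sqrt{|My||y|}$, which implies $|y|\le\kappa|My|$.

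For a small constant $\tau$, the matrix $1-\tau MM^\top$ has $\ell^2$ norm at most $1-\tau/\kappa^2$ and $\ell^\infty$ norm at most $C$. By Riesz–Thorin interpolation, its $\ell^r$ norm is at most a constant smaller than one for some $r>2$. The series $M^{-\top}=\tau\sum_{n\ge0}(1-\tau MM^\top)^nM$ is then bounded on $\ell^r$.

Finally, the rows and columns of $K$ have Euclidean norm $O(\sqrt\lambda)$, and so do the rows of $G=KM^{-1}$. The identity $G=K+G\bar HK$ gives $|G_{kj}|\le C\lambda$. This proves Proposition 1. ∎

## Appendix B: Fluctuations of the fields

Write $U\prec a$ if $(\mathbb E|U|^n)^{1/n}\le C_na$ for every $n$. Such a bound passes to $\langle U\rangle$ by Jensen's inequality. Let $\delta\zeta=\zeta-\bar z$ and $\delta h=h-\bar h$.

**Lemma 1.** *Let $g_j(w,z)$ be bounded by $C$ and $C$-Lipschitz in $z$, and let $b$ be deterministic.*

*(a) $\delta\zeta_k\prec\sqrt\lambda$.*

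*(b) $\sum_jb_j[g_j(w_j,\zeta_j)-\bar g_j]\prec|b|_2+\sqrt\lambda\,|b|_1$.*

*(c) If $g_j$ does not depend on $z$, $\bar g_j=0$, $|b|_1\le C$ and $|b|_\infty\le C\lambda$, then $\sum_jb_jg_j\,\delta\zeta_j\prec\lambda$.*

*Proof.* Reveal the variables $w_j^t$ in lexicographic order of the steps $a=(t,j)$. For martingale differences $X_a$ and $n\ge2$, the Burkholder and Minkowski inequalities give

$$\Big(\mathbb E\Big|\sum_aX_a\Big|^n\Big)^{2/n}\le C_n\sum_a(\mathbb E|X_a|^n)^{2/n}. \tag{B1}$$

For $g_j=g_j(w_j)$, let $g_j^t$ be its reference expectation given $w_j^0,\dots,w_j^t$. Let $\xi_j^t$ be $g_j^t$ minus its true conditional expectation given all earlier steps. This is a bounded martingale difference. Telescoping, and expanding $W_j^t$ around $\bar h_j^t$, gives

$$g_j-\bar g_j=\sum_{t=0}^T\xi_j^t+\sum_{t=0}^{T-1}\big[d_j^t\,\delta h_j^t+O((\delta h_j^t)^2)\big], \tag{B2}$$

where $d_j^t$ is a bounded function of $w_j$.

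For $g_j=\varphi_j^t$, only fields at times before $t$ occur in Eq. (B2). Since $\sum_j(A_{kj}^t)^2\le\beta\lambda$, Eq. (B1) and induction on $t$ give $\delta h_k^t\prec\sqrt\lambda$. Each $s_j^t$ is itself a bounded martingale difference, so $u_k^t=\sum_jA_{jk}^ts_j^t\prec\sqrt\lambda$. This proves (a).

For (b), replace $\zeta_j$ by $\bar z_j$ using (a), and apply Eqs. (B1) and (B2).

For (c), let $\boldsymbol\xi_a$ collect the differences at step $a=(t,j)$ that arise from the components of $\varphi_j$ and $s_j$. Call a family $U_j$ *linear* if

$$U_j-\sum_ae_{ja}\cdot\boldsymbol\xi_a\prec\lambda$$

for deterministic coefficients with $|e_{ja}|\le C\lambda$ and $\sum_a|e_{ja}|\le C$.

We claim that $\sum_jb_jg_jU_j\prec\lambda$ for every linear family. By Eq. (B1), $U_j\prec\sqrt\lambda$. By Eq. (B2), the sum therefore equals

$$\sum_{j,t,a}b_j\,\xi_j^t\;e_{ja}\cdot\boldsymbol\xi_a$$

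up to an error $\prec\lambda$. The terms with $a=(t,j)$ total $O(\lambda)$. The squared coefficients of the other terms sum to $O(\lambda^2)$. Grouping those terms by their later step and applying Eq. (B1) twice proves the claim.

It remains to show that every component of $\delta\zeta$ is linear. This is immediate for $u^t$. Suppose that it holds for $\delta h^{t'}$ with $t'<t$, and insert Eq. (B2) into $\delta h_k^t=\sum_jA_{kj}^t(\varphi_j^t-\bar\varphi_j^t)$. By the claim, replacing $d_j^{t'}$ by its reference average changes the sum by $\prec\lambda$. What remains is linear by (A1). ∎

## Appendix C: Derivation of the second-order equations

### 1. Resampling one trajectory

Let $\mathbb E_i$ average over $x_i$ given the tests and all other trajectories. The field $h_i$ does not depend on $x_i$. Let $\Lambda_j$ be the $2T\times2T$ matrix whose only nonzero block is the $hh$ block $\nabla_h^2\log P_j(w_j|h_j)$.

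Regard $\Theta=\sum_{j\ne i}\log P_j(w_j|h_j)$ as a function of $\varphi_i\in[0,1]^T$. Its gradient is $u_i$. Its Hessian is the only nonzero block of $(K\Lambda K)_{ii}$, namely the $uu$ block, and is $O(\lambda)$. Its third derivatives are $O(\lambda^2)$.

The conditional law of $x_i$ is proportional to $P_i(x,O_i|h_i)e^{\Theta(\varphi_i(x))}$, so it is within $O(\lambda)$ of $q_i(\cdot|\zeta_i)$. To go one order further, put $z^0=(\nabla\Theta(0),h_i)$ and $B=\nabla^2\Theta(0)$. With the right-hand sides evaluated at $z^0$,

$$\begin{aligned}\mathbb E_if&=[f]_i+\tfrac12\operatorname{Cov}_{q_i}(f,\varphi^\top B\varphi)+O(\lambda^2)\\&=[f]_i+\tfrac12B:\nabla_u^2[f]_i+\nabla_u[f]_i\cdot Bm_i+O(\lambda^2).\end{aligned}$$

Since $u_i=\nabla\Theta(0)+B\varphi_i+O(\lambda^2)$, we also have

$$\mathbb E_i\big([f]_i(\zeta_i)\big)=[f]_i+\nabla_u[f]_i\cdot Bm_i+O(\lambda^2).$$

Subtracting,

$$\mathbb E_i\Big(f-[f]_i(\zeta_i)-\tfrac12(K\Lambda K)_{ii}:\nabla^2[f]_i(\zeta_i)\Big)=O(\lambda^2). \tag{C1}$$

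Take the posterior average, expand around $z_i^*$, and use Lemma 1(a). Writing $\langle\cdot\,;\cdot\rangle$ for posterior covariance, we obtain

$$\langle f\rangle-[f]_i(z_i^*)-\tfrac12\Sigma_i^*:\nabla^2[f]_i(\bar z_i)\prec\lambda^{3/2},\qquad \Sigma_i^*=\langle\zeta_i;\zeta_i\rangle+\langle(K\Lambda K)_{ii}\rangle.$$

Both claims of Proposition 2 follow once we show that $\Sigma_i^*\simeq G_{ii}$.

### 2. The posterior covariance of the fields

Let $\omega_i=Y_i-\Phi_i(\zeta_i)$. Equation (C1) gives $\mathbb E_i\omega_i=O(\lambda)$. Use the exact identity $\zeta=G(Y-\bar H\zeta)$, and decompose

$$Y_i-\bar H_i\zeta_i=(\omega_i-\mathbb E_i\omega_i)+\big(\Phi_i(\bar z_i)-\bar H_i\bar z_i\big)+\rho_i,$$

where $\rho_i=\Delta_i\delta\zeta_i+O(\lambda+|\delta\zeta_i|^2)$. The middle term depends only on the tests, so it has no posterior fluctuations.

By Lemma 1(a,c), $(K\rho)_k\prec\lambda$. Proposition 1 then gives $\|G\rho\|_r=\|M^{-\top}K\rho\|_r\le C\lambda$. Since $r>2$ and $\zeta_k-z_k^*\prec\sqrt\lambda$, Hölder's inequality gives $\langle(G\rho)_k;\zeta_k\rangle\simeq0$. Thus, with $\operatorname{Cov}_i$ the covariance under $\mathbb E_i$,

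$$\langle\zeta_k;\zeta_k\rangle\simeq\sum_iG_{ki}\langle\operatorname{Cov}_i(\omega_i,\zeta_k)\rangle. \tag{C2}$$

Set $\gamma_{ki}=|K_{ki}|+\sum_j|K_{kj}||K_{ji}|$, so that $\gamma_{ki}\le C\lambda$ and $\sum_i\gamma_{ki}\le C$. Suppose that a change of $x_i$ shifts $Y_i$ by $dY_i$. It then shifts $\zeta_k$ by

$$(K+K\Lambda K)_{ki}\,dY_i+O(\lambda\gamma_{ki}),$$

where the term in $\Lambda$ comes from the scores of the neighbors of $i$. In particular, it shifts $\omega_i$ by $dY_i+O(\lambda)$. Let $\Omega_i$ be the covariance of $Y_i$ under $q_i(\cdot|\zeta_i)$. Then

$$\operatorname{Cov}_i(\omega_i,\zeta_k)=\Omega_i(K+K\Lambda K)_{ik}+O(\lambda\gamma_{ki}).$$

The remainder contributes $O(\lambda^2)$ to Eq. (C2), so

$$\Sigma_k^*\simeq\big\langle[G\Omega K(1+\Lambda K)+K\Lambda K]_{kk}\big\rangle. \tag{C3}$$

We now replace $\Omega$ and $\Lambda$ by their reference averages. In $(G\Omega K)_{kj}$, the coefficients of the $\Omega_i$ have $\ell^1$ norm $O(\lambda)$ and $\ell^2$ norm $O(\lambda^{3/2})$. Lemma 1(b) therefore gives $[G(\Omega-\bar\Omega)K]_{kj}\prec\lambda^{3/2}$. This bound survives multiplication by $1+\Lambda K$, because $\Lambda$ is bounded and $K$ has bounded column sums.

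Since $(G\bar\Omega K)_{kj}=O(\lambda)$, the coefficients of the $\Lambda_j$ now satisfy the same two norm bounds. So $\Lambda$ can also be replaced by $\bar\Lambda$.

Differentiating Eq. (4) gives $\bar\Omega=\bar H-\bar\Lambda$, and the block structure gives $\bar\Lambda K\bar\Lambda=0$. Using $G\bar HK=G-K$, the matrix in Eq. (C3) becomes

$$(G-K)(1+\bar\Lambda K)-G\bar\Lambda K+K\bar\Lambda K=G-K.$$

As $K_{kk}=0$, we conclude that $\Sigma_k^*\simeq G_{kk}$. ∎

## Appendix D: Self-averaging of the response

The operator $K\Delta K$ need not have small norm, because a large network contains regions with atypical test results. The following weaker statement holds for every $N$.

**Lemma 2.** *Let $v$ be any random family with $|v_i|\le C$, possibly dependent on the tests. For small $\lambda$ and $\theta=\lambda^{1/5}$,*

$$\|K\Delta Kv\|\le C\theta\|v\|+C\lambda^2.$$

*Proof.* Separating the time components, it suffices to bound $v'=U^\top\operatorname{diag}(g)U'v$. Here $U$ and $U'$ are among the matrices $A^t$ and their transposes, and $g_j=g_j(w_j)$ is bounded with $\bar g_j=0$.

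Let $B=(U\;\,U')$ and $Q(f)=\sum_jg_j(Bf)_j^2$ for $f\in\mathbb R^{2N}$. We show that, simultaneously for all $f$,

$$|Q(f)|\le C_1\theta|f|^2+\Xi\,|f|_\infty^2,\qquad \mathbb E\,\Xi\le CN\lambda^5. \tag{D1}$$

This suffices. With $\theta'=C_1\theta$, polarization gives $4\theta'|v'|^2=Q(v',\theta'v)-Q(v',-\theta'v)$. Since $v$ and $v'$ have bounded entries, Eq. (D1) yields $|v'|^2\le\theta'^2|v|^2+C\Xi/\theta$, and the lemma follows. To prove Eq. (D1), we may assume $|f|_\infty\le1$.

*Reduction to independent variables.* Generate independent reference trajectories $\tilde w_j$ from the same uniform variables that drive the $w_j$. Let $\chi_j$ indicate that $w_j\ne\tilde w_j$. Given the past, a first disagreement at time $t+1$ has probability at most $C|\delta h_j^t|$. Equation (B1) and Lemma 1(a) therefore give $X_k:=\sum_jB_{jk}\chi_j\prec\sqrt\lambda$.

Since $(Bf)_j^2\le2\beta\sum_kB_{jk}f_k^2$, replacing $w$ by $\tilde w$ changes $Q(f)$ by at most

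$$C\sum_kX_kf_k^2\le C\theta|f|^2+C\sum_k(X_k-\theta)_+.$$

The last sum has mean $O(N\lambda^5)$ by Markov's inequality for a high moment. We may thus assume that the $g_j$ are independent and centered.

*Decomposition by scale.* Let $\psi_a(x)=(|x|-a)_+$, so that $x^2=2\int_0^\infty\psi_a(x)\,da$. Let $f^a$ be $f$ with its entries of modulus at most $\theta a$ set to zero. Then

$$|(Bf)_j-(Bf^a)_j|\le2\beta\theta a\le a/2.$$

The values of $\psi_a$ at these two points differ only if $a\le2|(Bf)_j|$. Replacing $f$ by $f^a$ inside the integral therefore changes $Q(f)$ by at most $C\theta|Bf|^2\le C\theta|f|^2$. Define

$$\Xi_a^\pm=\sup_{|f|_\infty\le1}\Big[\pm\sum_jg_j\psi_a((Bf)_j)-\theta^2|f|_1\Big]\ge0.$$

Only $a\le2\beta$ contributes to the integral, and $\int_0^\infty\theta^2|f^a|_1\,da=\theta|f|^2$. Hence

$$|Q(f)|\le C\theta|f|^2+2\int_0^{2\beta}(\Xi_a^++\Xi_a^-)\,da.$$

*Contraction.* We use the following contraction principle [18]. Let $\epsilon_j$ be independent uniform signs, and suppose that $|\phi_j(f)-\phi_j(f')|\le|\tilde\phi_j(f)-\tilde\phi_j(f')|$ for all $j,f,f'$. Then, for any function $\pi$,

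$$\mathbb E\sup_f\Big[\pi(f)+\sum_j\epsilon_j\phi_j(f)\Big]\le\mathbb E\sup_f\Big[\pi(f)+\sum_j\epsilon_j\tilde\phi_j(f)\Big].$$

By Jensen's inequality, we may replace $g_j$ in $\mathbb E\,\Xi_a^\pm$ by $\epsilon_j(g_j-g_j')$, where $g'$ is an independent copy of $g$. The principle then removes the 1-Lipschitz function $\psi_a$, giving

$$\mathbb E\,\Xi_a^\pm\le\sum_k\mathbb E\Big(\Big|\sum_j\epsilon_j(g_j-g_j')B_{jk}\Big|-\theta^2\Big)_+.$$

Each inner sum is $\prec\sqrt\lambda$, whereas $\theta^2=\lambda^{2/5}$. The right-hand side is therefore $O(N\lambda^5)$, which proves Eq. (D1). ∎

## Appendix E: Accuracy of the diluted estimator

A diluted copy $\tilde K$ has mean $K$, and

$$\mathbb E|(\tilde K-K)a|^2\le\lambda^{-1}\sum_{l,l'}K_{ll'}^2a_{l'}^2\le\beta|a|^2,$$

where the sum runs over scalar entries. The same bound holds for its transpose. For independent diluted versions $\tilde M,\tilde M'$ of $M$ and a small constant $\tau$, it follows that

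$$\mathbb E|a-\tau\tilde M\tilde M'^{\top}a|^2\le(1-2\tau/\kappa^2+C\tau^2)|a|^2\le(1-\tau/\kappa^2)|a|^2.$$

The output of the diluted recursion is $\mathcal Rf$, where $\mathcal R$ is a random matrix independent of $\eta$. Minkowski's inequality and a geometric sum give $\mathbb E|\mathcal Rf|^2\le C|f|^2$ for every fixed $f$. The mean follows the undiluted recursion (11), so $|\mathbb E\mathcal R-M^{-\top}|\le C\lambda^2$.

Let $Z=\mathcal RK\bar H$, so that $a=Z\eta$. Since $\mathbb E\,\eta\eta^\top=1$ and $M^{-\top}K\bar HK=G-K$,

$$\mathbb E\big[a_i(K\eta)_i^\top\big]=G_{ii}+O(\lambda^2).$$

The $\eta_j$ are independent and centered, with $\mathbb E|\eta_j|^4\le C/\lambda$. Conditionally on $Z$,

$$\mathbb E\big[|a_i|^2|(K\eta)_i|^2\,\big|\,Z\big]\le C\sum_j|Z_{ij}|^2\Big(\sum_l|K_{il}|^2+\frac{|K_{ij}|^2}\lambda\Big)\le C\lambda\sum_j|Z_{ij}|^2.$$

Applying the bound on $\mathcal R$ to each column of $K\bar H$ gives $\sum_{ij}\mathbb E|Z_{ij}|^2\le CN\lambda$. One run thus has site-averaged variance $O(\lambda^2)$, and the mean of $\lceil1/\lambda\rceil$ runs has site-averaged variance $O(\lambda^3)$. This proves Proposition 3. ∎
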